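\documentclass[numbers=enddot,12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Characteristic polynomials and finiteness of matrix semigroups:
a proof by one determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textbf{Abstract.}
Consider $n\times n$-matrices with entries in a commutative algebra over a
finite commutative ring. Dennunzio, Formenti, Grinberg and Margara proved that
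the characteristic polynomial of such a matrix determines whether it has
finitely many distinct powers (Theorem~\ref{thm.main}). Their proof goes
through an integrality criterion, which they establish using exterior powers.

We give a proof of a few lines that needs neither. If $A^a=A^b$, then taking
one determinant shows that $\chi_A$ divides $(t^a-t^b)^n$. So every matrix with
the same characteristic polynomial is a root of $(t^a-t^b)^n$, and over a
finite ring this leaves room for only finitely many powers.

The argument also gives optimal bounds on the preperiod and period of these
powers, and a short proof of the known test for equicontinuity of linear
cellular automata.
\end{abstract}

\tableofcontents

\section{When the powers of a matrix repeat}

\subsection{The main theorem}

We first fix our notation.\footnote{All rings and algebras are associative and
unital, and $\N=\{0,1,2,\ldots\}$. If $\LL$ is a $\K$-algebra, then a
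polynomial over $\K$ is also read as a polynomial over $\LL$ through the map
$\K\to\LL$, which need not be injective.}

\begin{definition}
For a commutative ring $\LL$ and a matrix $A\in\LL^{n\times n}$, we write
$\chi_A=\det(tI_n-A)\in\LL[t]$ for the \emph{characteristic polynomial} of $A$.
We say that $A$ \emph{has finitely many powers} if $\{A^k \mid k\in\N\}$ is a
finite set.
\end{definition}

The result to be proved is \cite[Theorem 1.2]{DFGM19}, which was also published
in \cite{DFGM21}:

\begin{theorem}\label{thm.main}
Suppose that $\LL$ is a commutative algebra over a finite commutative ring
$\K$, that $n\in\N$, and that $A,B\in\LL^{n\times n}$ satisfy $\chi_A=\chi_B$.
Then $A$ has finitely many powers if and only if $B$ does.
\end{theorem}

\begin{example}\label{exa}
(Compare \cite[Example 1.3]{DFGM19}.) The matrices $A=I_2$ and
$B=\begin{pmatrix}2&-1\\1&0\end{pmatrix}$ both have characteristic polynomial
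$(t-1)^2$, and $B^k=I_2+k(B-I_2)$ for all $k\in\N$.

\textbf{(a)} Over $\Z/m\Z$ with $m\geq2$, the matrix $B$ has exactly $m$
powers. It does not inherit the relation $A-I_2=0$, but it does satisfy
$(B-I_2)^2=0$. Our proof generalizes this observation.

\textbf{(b)} Over $\Z$, the powers of $B$ are all distinct. So the finiteness of
$\K$ cannot be dropped.
\end{example}

The proof in \cite{DFGM19} studies the individual coefficients of $\chi_A$. It
shows that they are integral over $\K$ whenever $A$ is
\cite[Theorem 1.18]{DFGM19}, by letting them act on a finitely generated
faithful submodule of an exterior power. This criterion is also found in
Bourbaki \cite[Chapter V, \S1.6, Proposition 17]{Bourba72}. The coefficients
therefore generate a finite ring $\mathbb{M}$, and an idempotent power of $t$
in $\mathbb{M}[t]/(\chi_A)$ yields a multiple of $\chi_A$ of the form
$t^{2k}-t^k$. The abstract of the June 2026 revision of \cite{DFGM19} describes
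the same route through the criterion.

We never look at the coefficients of $\chi_A$. Any monic multiple of $\chi_A$
with coefficients in $\K$ will do, and one can be written down directly. We
use two lemmas, both proved below, together with the
\emph{Cayley--Hamilton theorem}: every square matrix $B$ over a commutative ring
satisfies $\chi_B(B)=0$ (see, e.g., \cite[Section 3.4]{Grinbe25}). The proof in
\cite{DFGM19} uses Cayley--Hamilton as well.

\subsection{Ingredient 1: A determinant}

\begin{lemma}\label{lem.det}
Let $\LL$ be a commutative ring. If $A\in\LL^{n\times n}$ and $f\in\LL[t]$
satisfy $f(A)=0$, then $\chi_A$ divides $f^n$ in $\LL[t]$.
\end{lemma}

This lemma is classical. Over a field, it says that the characteristic
polynomial divides the $n$-th power of the minimal polynomial. Over a ring, it
is a case of the inclusion
$(\operatorname{Ann}M)^n\subseteq\operatorname{Fitt}_0M$ for a module $M$ with
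$n$ generators \cite[Proposition 20.7]{Eisenb95}. It is also closely related to
McCoy's description of the polynomials that annihilate $A$, recalled in
\cite[\S1]{McCoy41}. Our contribution is only to apply it to
Theorem~\ref{thm.main}, which to our knowledge has not been done before. Here is
the standard proof.

\begin{proof}[Proof of Lemma \ref{lem.det}]
Write $f=\sum_k c_kt^k$. For each $k\in\N$, we have the telescoping identity
\[
t^kI_n-A^k=(tI_n-A)\sum_{i=0}^{k-1}t^{k-1-i}A^i .
\]
Multiply it by $c_k$ and sum over $k$. Since $f(A)=0$, we obtain
$f\cdot I_n=(tI_n-A)\,Q$ for some $Q\in\LL[t]^{n\times n}$. Taking determinants
gives $f^n=\chi_A\cdot\det Q$.
\end{proof}

\subsection{Ingredient 2: Division with remainder}

The second lemma is the usual counting argument (compare
\cite[Lemmas 1.23 and 1.24]{DFGM19}).

\begin{lemma}\label{lem.div}
Let $\LL$ be a commutative algebra over a finite commutative ring $\K$. If
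$B\in\LL^{n\times n}$ satisfies $g(B)=0$ for some monic $g\in\K[t]$, then $B$
has finitely many powers.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.div}]
Let $r_k\in\K[t]$ be the remainder of $t^k$ upon division by the monic
polynomial $g$. Then $B^k=r_k(B)$, and there are only $|\K|^{\deg g}$ possible
remainders.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}

\begin{proof}[Proof of Theorem \ref{thm.main}]
By symmetry, one implication suffices. Assume that $A$ has finitely many powers.
Then $A^a=A^b$ for some $a>b\geq0$, so $A$ is a root of $t^a-t^b$. By
Lemma~\ref{lem.det}, the polynomial $\chi_B=\chi_A$ divides
\[
g=(t^a-t^b)^n
\]
in $\LL[t]$. Hence $g(B)=0$ by the Cayley--Hamilton theorem. Since $g$ is monic
and has its coefficients in $\K$, Lemma~\ref{lem.div} shows that $B$ has
finitely many powers. This proves Theorem~\ref{thm.main}.
\end{proof}

The rest of this note contains by-products, none of which is needed for
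Theorem~\ref{thm.main}.

\subsection{Digression: How soon the powers repeat}

Because the polynomial $g$ above is explicit, a repetition among the powers of
$A$ tells us where to find one among the powers of $B$.

\begin{definition}
For integers $m\geq2$ and $n\geq1$, let $N(m,n)$ be the least positive integer
$N$ such that $m$ divides $\binom{N}{j}$ whenever $0<j<n$.
\end{definition}

The identity $\binom{N}{j}=\frac{N}{j}\binom{N-1}{j-1}$ shows that
$N=m\cdot(n-1)!$ has the required divisibility property. Thus $N(m,n)$ exists
and is at most $m\cdot(n-1)!$.

\begin{proposition}\label{prop.bound}
Fix integers $m\geq2$, $n\geq1$, $q\geq0$ and $d\geq1$, and set $N=N(m,n)$.

\textbf{(a)} Let $\LL$ be a commutative $\Z/m\Z$-algebra. If
$A,B\in\LL^{n\times n}$ satisfy $\chi_A=\chi_B$ and $A^{q+d}=A^q$, then
$B^{nq+Nd}=B^{nq}$.

\textbf{(b)} There exist $\LL$, $A$ and $B$ as in part \textbf{(a)} such that
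any equality $B^{r+s}=B^r$ with $r\geq0$ and $s\geq1$ forces $r\geq nq$ and
$s\geq Nd$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop.bound}]
Set $\K=\Z/m\Z$, $y=t^d-1$ and $f=t^qy\in\K[t]$. For each $e\geq1$, the binomial
theorem gives
\begin{equation}\label{eq.binom}
t^{ed}-1=(1+y)^e-1\equiv\sum_{0<j<n}\binom{e}{j}y^j \pmod{y^n}.
\end{equation}
The sum on the right has degree less than $\deg(y^n)$, and the $y^j$ are monic
of distinct degrees. Hence $y^n$ divides $t^{ed}-1$ in $\K[t]$ if and only if
$m$ divides $\binom{e}{j}$ for all $0<j<n$. The least such $e$ is $N$.

\textbf{(a)} We have $f(A)=0$, so $f^n(B)=0$ by Lemma~\ref{lem.det} and
Cayley--Hamilton. By \eqref{eq.binom}, the polynomial $f^n=t^{nq}y^n$ divides
$t^{nq}(t^{Nd}-1)$. Thus $B^{nq+Nd}=B^{nq}$.

\textbf{(b)} For $k\in\N$, set
\[
\LL_k=\K[x_1,\ldots,x_k]/(f(x_1),\ldots,f(x_k)),
\qquad
P_k=\prod_{i=1}^k(t-x_i)\in\LL_k[t].
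\]
Let $D=\deg f$. For $k\geq1$, the ring $\LL_k$ is a free $\LL_{k-1}$-module with
basis $1,x_k,\ldots,x_k^{D-1}$.

\begin{quote}
\textit{Claim 1:} If $g\in\K[t]$ is divisible by $P_k$ in $\LL_k[t]$, then $g$
is divisible by $f^k$ in $\K[t]$.
\end{quote}

[\textit{Proof of Claim 1:} We induct on $k$, the case $k=0$ being trivial. Let
$k\geq1$ and $g=P_kH$ with $H\in\LL_k[t]$. Then $g(x_k)=0$. The remainder of $g$
modulo $f$ therefore vanishes at $x_k$, so it is zero by the linear independence
of $1,x_k,\ldots,x_k^{D-1}$. Thus $g=fg_1$ with $g_1\in\K[t]$. Moreover,
\[
f=f(t)-f(x_k)=(t-x_k)\sum_{j=0}^{D-1}b_jx_k^j
\]
with $b_j\in\K[t]$ and $b_{D-1}=1$. Cancelling the monic factor $t-x_k$ from
$P_kH=fg_1$, we find $P_{k-1}H=\sum_j g_1b_jx_k^j$. Comparing the coefficients
of $x_k^{D-1}$ shows that $P_{k-1}$ divides $g_1$ in $\LL_{k-1}[t]$. By
induction, $f^{k-1}$ divides $g_1$. This proves Claim 1.]

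Now take $\LL=\LL_n$ and $A=\operatorname{diag}(x_1,\ldots,x_n)$. Let $B$ be the
companion matrix of $P_n$, which represents multiplication by $t$ on
$\LL[t]/(P_n)$. Then $f(A)=0$ and $\chi_A=P_n=\chi_B$.

Assume that $B^{r+s}=B^r$. Then $P_n$ divides $t^r(t^s-1)$. By Claim 1, so does
$t^{nq}y^n$, and this time in $\K[t]$. Looking at the lowest term gives
$r\geq nq$. Since $y^n$ has constant term $\pm1$, the element $t$ is invertible
modulo $y^n$, and so $y^n$ divides $t^s-1$. The remainder of $t^s-1$ modulo $y$
is $t^{s\bmod d}-1$, whence $s=ed$ for some $e\geq1$. Finally, $e\geq N$ by the
remark after \eqref{eq.binom}. This proves Proposition~\ref{prop.bound}.
\end{proof}

\section{Equicontinuity of Linear Cellular Automata}

\subsection{Background}

In this section, $\K=\Z/m\Z$ with $m\geq2$, and $\LL=\K[X,X^{-1}]$. Matrices
$A_{-r},\ldots,A_r\in\K^{n\times n}$ define a \emph{linear cellular automaton}
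$F$ on $(\K^n)^{\Z}$ by $F(c)_i=\sum_{j=-r}^rA_jc_{i+j}$. Its \emph{associated
matrix} is $A=\sum_{j=-r}^rA_jX^{-j}\in\LL^{n\times n}$. We use the following
result, quoted from \cite{DFMMP19} in \cite[Proposition 2.5]{DFGM19}.

\begin{proposition}[\cite{DFMMP19}]\label{prop.dich}
If $A$ has finitely many powers, then $F$ is equicontinuous and is not sensitive
to the initial conditions. Otherwise, $F$ is sensitive and is not
equicontinuous.
\end{proposition}

\subsection{A Decidable Criterion}

In \cite{DFGM19}, Theorem~\ref{thm.main} serves to replace $A$ by a companion
matrix, for which \cite{DFMMP19} decides between the two cases. The resulting
test (see \cite{DFGM21}) also follows directly from our two lemmas. For prime
$m$, the easy direction ``$\Longleftarrow$'' below is argued in the same way in
\cite{CDKM26}.

\begin{theorem}\label{thm.lca}
A matrix $A\in\LL^{n\times n}$ has finitely many powers if and only if, for each
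prime $p$ dividing $m$, the reduction of $\chi_A$ modulo $p$ does not involve
$X$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm.lca}]
$\Longrightarrow:$ Choose $a>b$ with $A^a=A^b$, and let $\overline{\chi}$ be the
reduction of $\chi_A$ modulo $p$. By Lemma~\ref{lem.det}, it divides
$(t^a-t^b)^n$ in $R[X,X^{-1}]$, where $R=(\Z/p\Z)[t]$. Define the \emph{width}
of a nonzero Laurent polynomial as its highest exponent of $X$ minus its lowest.
Since $R$ is a domain, widths add under multiplication. As $(t^a-t^b)^n$ is
nonzero of width $0$, the width of $\overline{\chi}$ is $0$ too. But
$\overline{\chi}$ contains the term $t^nX^0$, so it lies in $R$.

$\Longleftarrow:$ Let $g\in\K[t]$ be the coefficient of $X^0$ in $\chi_A$; it is
monic. Let $\rho$ be the product of the distinct primes dividing $m$. By
assumption, $g=\chi_A+\rho h$ for some $h\in\LL[t]$. Hence $g(A)=\rho\,h(A)$ by
Cayley--Hamilton. Since $m$ divides $\rho^m$, we get $g^m(A)=0$, and
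Lemma~\ref{lem.div} applies.
\end{proof}

Since $\chi_A$ is computable from $A_{-r},\ldots,A_r$,
Proposition~\ref{prop.dich} and Theorem~\ref{thm.lca} recover
\cite[Theorem 2.7]{DFGM19}:

\begin{corollary}
One can decide whether a linear cellular automaton on $(\K^n)^{\Z}$ is
equicontinuous, and whether it is sensitive to the initial conditions.
\end{corollary}

\end{document}
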